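\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ct}{\chi_{top}}
\numberwithin{equation}{section}

\begin{document}
\title[The trace formula and tame linear sections]{The trace formula for varieties with cohomologically tame linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
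We prove Nicaise's trace formula for motivic Serre invariants under a tameness hypothesis that involves only cohomology, and no integral model. For a smooth projective variety in odd residue characteristic $p$, the formula holds for all smooth linear sections over all finite extensions if and only if all of these sections are cohomologically tame. Over fields of characteristic zero, we also treat singular and non-proper varieties.

As an application, we obtain the trace formula for hypersurfaces of given degree in $\PP^n$ once $p$ exceeds an explicit bound. The bound is asymptotically optimal for every $n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field whose residue field $k$ is algebraically closed, of characteristic $p>0$. A smooth and proper $K$-variety $X$ has a motivic Serre invariant $S(X)$, defined by Loeser and Sebag \cite{LS}. If $K$ has characteristic zero, Nicaise extended $S$ to all $K$-varieties \cite[5.4]{Ni}. One says that the \emph{trace formula} holds for $X$ if
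$$\ct(S(X))=Trace(\varphi\,|\,H_c(X\times_K K^t,\Q_\ell)),$$
where $\varphi$ generates the tame monodromy group. Building on \cite{NS}, Nicaise proved this formula, for $K$ of characteristic zero, on the subring $K_0^t(Var_K)$ of the Grothendieck ring generated by the smooth proper varieties that have a regular strict normal crossings model with multiplicities prime to $p$ \cite[6.4]{Ni}. Smeets proved it for varieties with a proper log smooth model \cite[1.3]{Sm}. In residue characteristic zero it always holds; see also \cite{HL}.

Such models are rarely known to exist in higher dimension, so a cohomological condition is desirable. Nicaise asked whether it suffices that $X$ be smooth, proper, geometrically connected and cohomologically tame, with a $K^t$-point \cite[4.1.4]{Ni2}. The answer is positive for curves \cite[\S7]{Ni} and abelian varieties \cite{HN}. In general, the cohomology of $X$ alone cannot suffice, as one sees by blowing up a curve from \cite{Ni} (Example \ref{blowup}). We show that the formula does follow from tameness of the cohomology of $X$ and of its sections. There are three main results.
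\begin{enumerate}
\item If $K$ has characteristic zero, the trace formula holds for every variety with a quasi-finite map to $\A^N$ whose coordinate slices are cohomologically tame. Hence \cite[6.4]{Ni} extends to the ring generated by $K_0^t(Var_K)$ and these varieties (Theorem \ref{main}).
\item Let $X$ be smooth and projective, with $p\ne2$ and $K$ of any characteristic. The trace formula holds for all smooth linear sections of $X$ over all finite extensions of $K$, including $X$ itself, \emph{if and only if} all of them are cohomologically tame. A similar equivalence holds for local complete intersections in characteristic zero (Theorem \ref{iff}).
\item The trace formula holds for hypersurfaces of degree $\delta\ge3$ in $\PP^n_K$ as soon as
$$p>1+\frac{(\delta-1)^{n+1}+(-1)^{n+1}(\delta-1)}{\delta}.$$
Arbitrary singularities are allowed if $K$ has characteristic zero (Theorem \ref{hyper}). The bound is exact if $n$ is even and the right hand side is prime. For each $n$ it is asymptotically optimal as $\delta\to\infty$ (Theorem \ref{sharp}).
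\end{enumerate}

We follow Grothendieck's strategy over finite fields, and reduce to sheaves on a line. The obstacle is that the Euler characteristic has no Fubini theorem in characteristic $p$. In Section \ref{sec-ring} we introduce a quotient of the Grothendieck ring in which it has one. The construction is inspired by work of Deligne \cite{Il} and Vidal \cite{Vi}, and we combine it with a recent theorem of H\"ubner and Temkin \cite{HT}. Section \ref{sec-serre} proves a Fubini theorem for Serre invariants.

Section \ref{sec-line} adapts the A'Campo formula of \cite{Ni2} to sheaves on $\PP^1$, and shows that cohomological tameness of a family forces its singular fibers to lie over tame points. In Section \ref{sec-fib} we compare the two sides of the trace formula for a fibration and compute the error term. The main results are proved in Sections \ref{sec-trace} and \ref{sec-hyper}.

Resolution of singularities is used only for varieties over fields of characteristic zero and for curves on arithmetic surfaces. We do not extend $S$ to singular varieties when $K$ has characteristic $p$. We also do not know whether the varieties in (1) have their classes in $K_0^t(Var_K)$.

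\subsection*{Notation}
We write $R$ for the valuation ring of $K$, $\pi$ for a uniformizer, and $\ell\neq p$ for a prime. We denote by $K^t$ the tame closure of $K$, by $P$ the wild inertia group, and by $K(d)$ the extension of degree $d$ prime to $p$. The prime-to-$p$ part of an integer $N$ is $N'$. A closed point $x$ of a $K$-variety is \emph{wild} if $p$ divides its degree, and we put $\deg'x=(\deg x)'$. A $K$-variety $X$ is \emph{cohomologically tame} if $P$ acts trivially on all $H^q_c(X\times_KK^s,\Q_\ell)$. Since $P$ acts through a finite quotient, trivial $P$-action is stable under extensions. We put
$$\tau(X)=Trace(\varphi\,|\,H_c(X\times_KK^t,\Q_\ell)),\qquad e(X)=\tau(X)-\ct(S(X)),$$
where $Trace$ is the alternating sum. The number $\tau(X)$ is an integer independent of $\ell$ and $\varphi$, by \cite[4.2]{Vi}, averaging over $P$, and quasi-unipotence.

The letters $F,F',\ldots$ denote perfect fields containing $k$. We write $K_F$ for the complete extension of $K$ with uniformizer $\pi$ and residue field $F$, and $R_F$ for its valuation ring. For a $K_F$-variety, $\tau$ is computed over $K_{F^a}$, with $F^a$ an algebraic closure of $F$. An \emph{unramified point} of a variety over $K_F$ is a point with values in some $K_{F'}$. Weak N\'eron models, $S$ and $\tau$ are compatible with the extensions $K_{F'}/K_F$. We write $D(b,m)$ for the closed disc with center $b$ and radius $|\pi|^m$.

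\section{A quotient of the Grothendieck ring}\label{sec-ring}
\subsection{Null classes}
By spreading out as in \cite[2.9]{Ni}, $K_0(Var_F)$ is the direct limit of the rings $K_0(Var_A)$, for $A$ a finitely generated $k$-subalgebra of $F$.

\begin{definition}[Null classes]
A class $\alpha\in K_0(Var_A)$ is \emph{null} if $\ct(\alpha\times_AT)=0$ for every separated $A$-scheme $T$ of finite type, the Euler characteristic being taken over $k$. We denote by $\cE(F)$ the quotient of $K_0(Var_F)$ by the ideal of elements that come from a null class.
\end{definition}

Null classes are stable under base change and under forgetful morphisms. We have $\cE(k)=\Z$ via $\ct$. In $\cE(F)$ we have $\LL=1$, and universal homeomorphisms preserve classes. Thus Serre invariants over $K_F$ have an image in $\cE(F)$, also in mixed characteristic (see \cite{NS2}). From now on, $S$ denotes this image.

\begin{lemma}\label{fiberwise}
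Let $E$ be an $F$-variety and $\alpha\in K_0(Var_E)$. If the fiber of $\alpha$ at every point of $E(F')$ vanishes in $\cE(F')$, for all $F'$, then $\alpha$ maps to zero in $\cE(F)$.
\end{lemma}
\begin{proof}
By Noetherian induction, we may assume that $E$ is integral and affine, and we may shrink it. Write $E=\Spec(B\otimes_AF)$, with $B$ of finite type over $A$ and $\alpha$ defined over $B$. The function field of $E$ is the direct limit of rings $B'=(B\otimes_AA')[1/h]$. Its perfect closure is a direct limit of finite radicial extensions of these rings, and $\alpha$ becomes null over one of these extensions. Since $\ct$ is invariant under universal homeomorphisms, $\alpha$ is null over $B'$. Its image in $K_0(Var_{A'})$ is then null.
\end{proof}
In particular, restriction of scalars $\cE(F_1)\to\cE(F)$ is well defined for $F_1/F$ finite.

\subsection{Total tameness}
\begin{definition}[Total tameness]
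A finite \'etale cover of a $K$-scheme $Z$, or a lisse $\Q_\ell$-sheaf on $Z$, is \emph{totally tame} if its pull-back along $\Spec\Omega\to Z$ is tamely ramified for every valued field $\Omega$ whose valuation ring contains $R$.
\end{definition}

\begin{theorem}[Kerz--Schmidt \cite{KS}, H\"ubner--Temkin \cite{HT}]\label{HT}
Let $Z$ be a $K$-variety. A finite \'etale cover of $Z$, or a lisse $\Q_\ell$-sheaf on $Z$, is totally tame if it is tamely ramified at every closed point of $Z$.
\end{theorem}
This is the equivalence of curve tameness and valuation tameness over the base $\Spec R$, applied to the strata of a regular stratification of $Z$. Indeed, the curves over $\Spec R$ that map to $Z$ are the spectra of finite extensions of $K$. For a sheaf, one uses the cover that trivializes a lattice modulo $\ell$.

\begin{lemma}\label{finite}
Let $\Sigma$ be a totally tame finite \'etale $K_F$-scheme, and let $F_1$ be the residue field of its splitting field. Then $[\Spec F_2]=[F_2:F]$ in $\cE(F)$ whenever $F\subset F_2\subset F_1$. In particular, $S(\Sigma)=\tau(\Sigma)$.
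\end{lemma}
\begin{proof}
Put $G=G(F_1/F)$. Compose a valuation of $F_1$ that is trivial on $k$ with the discrete valuation of $K_{F_1}$. Total tameness shows that its inertia group in $G$ has order prime to $p$.

Consider the normal projective $k$-varieties $\overline Y$ with a faithful $G$-action whose function field is a $G$-stable subfield of $F_1$. Their inverse limit is the space of valuation rings of $F_1/k$. If an element of order $p$ had a fixed point on each $\overline Y$, then by compactness it would lie in an inertia group. So we can choose $\overline Y$ on which no element of order $p$ has a fixed point. Let $Y\subset \overline Y$ be a dense $G$-stable affine open subset on which $G$ acts freely, and put $\Spec A=Y/G$.

For any $T$ as in the definition of null classes, the $G$-torsor $Y_T\to T$ has an equivariant compactification that maps to $\overline Y$. Every $g\ne1$ then has trace zero on $H_c(Y_T,\Q_\ell)$. If the order of $g$ is a power of $p$, this follows from the Lefschetz formula on the compactification and on its boundary. Otherwise it follows from \cite[3.2]{DL}. (This argument is Deligne's \cite{Il}.) Hence $\ct(Y_T/H)=[G:H]\ct(T)$ for every subgroup $H$, which proves the first claim. It follows that $S(\Sigma)$ is the number of $K_{F^a}$-points of $\Sigma$. Since $\Sigma$ is tame, this number is $\tau(\Sigma)$.
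\end{proof}

\section{Serre invariants in families}\label{sec-serre}
In this section, rigid varieties are smooth, separated and quasi-compact over $K_F$. A \emph{cylinder} is the set of unramified points of a quasi-compact open subvariety $V$. The invariant $S(V)$ depends only on this cylinder.

\begin{lemma}\label{cyl}
Let $\mathfrak Y$ be a weak N\'eron model of a rigid variety $Y$, and let $Z$ be a subvariety of $\mathfrak Y_s$. The unramified points that specialize to $Z$ form a cylinder with Serre invariant $[Z]$. The cylinders in $Y$ form a Boolean algebra, on which $S$ is additive.
\end{lemma}
\begin{proof}
Stratify $Z$ into smooth pieces $Z_j$, each closed in an open formal subscheme. The dilatation with center $Z_j$ is smooth, and its special fiber is an affine bundle over $Z_j$ \cite[\S3.2]{BLR}. The generic fibers of these dilatations are disjoint, and their unramified points are exactly those that specialize to $Z$. This gives the first claim. Finitely many quasi-compact open subvarieties come from open parts of one formal model. After a N\'eron smoothening of that model, their cylinders all have the above form.
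\end{proof}

\begin{lemma}\label{product}
$(a)$ Let $V$ be an affinoid variety with an \'etale map $x:V\to\A^{n,an}$ and a unit $u$. For small $\rho$, the translation action of the closed polydisc $D_\rho^n$ of radius $\rho$ lifts to an action on $V$ that preserves $|u|$.

$(b)$ Let $g:Y\to\A^{1,an}$ be a smooth morphism, with $Y$ a rigid variety. There is an $m_0$ such that $S(g^{-1}D(b,m))=S(g^{-1}(b))$ for all $m\ge m_0$, all $F'$ and all $b\in K_{F'}$.
\end{lemma}
\begin{proof}
The space of triples $(v,y,v')$ with $x(v')=x(v)+y$ is \'etale over $V\times D_1^n$, and it has a section over $V\times\{0\}$. By Hensel's lemma, this section extends uniquely over $V\times D_\rho^n$ for small $\rho$. Uniqueness shows that it defines an action, and $|u|$ is preserved after shrinking $\rho$.

For $(b)$, inclusion-exclusion reduces us to the situation of $(a)$ with $x_1=g$. If $|\pi|^m\le\rho$, the action identifies $g^{-1}D(b,m)$ with $g^{-1}(b)\times D(0,m)$.
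\end{proof}

\begin{prop}[Fubini]\label{fubini}
Let $g_j:Y_j\to\PP^{1,an}$ be finitely many smooth morphisms from rigid varieties, and let $n_j\in\Z$. If $\sum n_jS(g_j^{-1}(b))=0$ in $\cE(F')$ for all $F'$ and all $b\in\PP^1(K_{F'})$, then $\sum n_jS(Y_j)=0$ in $\cE(F)$.
\end{prop}
\begin{proof}
The unramified points of $\PP^1$ lie in two disjoint discs, so we may assume that each $g_j$ maps to $D(0,0)$. We show by descending induction on $m\geq 0$ that $\sum n_jS(g_j^{-1}D(b,m))=0$ for all $F'$ and all $b\in R_{F'}$. For large $m$, this is Lemma \ref{product}$(b)$.

For the induction step, choose weak N\'eron models $\mathfrak Y_j$ of $g_j^{-1}D(b,m)$. The function $(g_j-b)/\pi^m$ is bounded by $1$, so it extends to $\mathfrak Y_j$ and induces a morphism $(\mathfrak Y_j)_s\to\A^1_{F'}$. By Lemma \ref{cyl}, the fiber over $a\in F''$ has class $S(g_j^{-1}D(b+\pi^m\tilde a,m+1))$, where $\tilde a$ lifts $a$. Now apply the induction hypothesis and Lemma \ref{fiberwise}.
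\end{proof}

\begin{prop}[Tubes]\label{tubes}
Let $Y$ be a smooth proper $K_F$-variety with a morphism to $\PP^n$, and let $Z\subset Y$ be the zero scheme of a homogeneous form $G$. Write $\|G\|$ for the absolute value of $G$ in normalized homogeneous coordinates. Assume that $K$ has characteristic zero, or that $Z$ is a smooth divisor. Then $S(\{\|G\|\le|\pi|^m\})=S(Z)$ for $m\gg0$.
\end{prop}
\begin{proof}
We may assume that $Y$ is connected and $Z\neq Y$. Let $C_m$ be the cylinder defined by $\|G\|>|\pi|^m$. We must show that $S(C_m)=S(Y)-S(Z)$. In characteristic zero, neither side changes under a smooth proper modification that is an isomorphism outside $Z$. So in both cases we may assume that $Z$ is supported on a strict normal crossings divisor $\bigcup Z_i$. Put $Z_J=\bigcap_{i\in J}Z_i$, with $Z_\emptyset=Y$, and
$$\sigma(V)=\sum_J(-1)^{|J|}S(V\cap Z_J).$$
It suffices to prove that $S(V\cap C_m)=\sigma(V)$ for every quasi-compact open $V$ and $m\gg0$.

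By inclusion-exclusion, we may take $V$ as in Lemma \ref{product}$(a)$, with $\|G\|=|u|\prod_{i\le r}|x_i|^{N_i}$, where $x_1,\ldots,x_r$ define the components $Z_i$ on $V$. Take $\rho\in|K^*|$ small. For $I\subset\{1,\ldots,r\}$, define $V_I$ by $|x_i|\le\rho$ for $i\in I$ and $|x_i|\ge\rho/|\pi|$ for the other $i\le r$. The $V_I$ partition the unramified points of $V$, and $V_I\cong(V_I\cap Z_I)\times D_\rho^I$.

If $I\ne\emptyset$, then $\sigma(V_I)=0$. Moreover, the cylinder $V_I\cap C_m$ is a finite disjoint union of products that have a circle $\{|x_i|=|\pi|^a\}$ as a factor, so its Serre invariant is zero. Finally, $\sigma(V_\emptyset)=S(V_\emptyset)$, and $V_\emptyset\subset C_m$ for $m\gg0$.
\end{proof}

\section{Tame sheaves on the projective line}\label{sec-line}
Let $\Sigma\subset\PP^1_{K_F}$ be a non-empty closed subscheme that is \'etale over $K_F$, and let $U$ be its complement. A \emph{model} of $(\PP^1,\Sigma)$ is a regular proper $R_F$-model $\cC$ of $\PP^1$ such that $\cC_s\cup\overline\Sigma$ has strict normal crossings. We write $\cC_s=\sum N_iE_i$. We denote by $E_i^o$ the complement in $E_i$ of $\overline\Sigma$ and of the other components.

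The first lemma is an elementary case of the log smooth reduction theorem for curves \cite{Sa1,St}, with control on the residue fields.

\begin{lemma}\label{model}
If $\Sigma$ is totally tame, there is a model such that $[E_i^o]=\ct(E_i^o)$ in $\cE(F)$ for all $i$, and $\ct(E_i^o)=0$ whenever $p$ divides $N_i$.
\end{lemma}
\begin{proof}
Start from $\PP^1_{R_F}$, and repeatedly blow up the points where $\cC_s\cup\overline\Sigma$ does not have strict normal crossings. Every center lies on the strict transform of $\overline\Sigma$. So each $E_i$ is a projective line over a subfield of the field $F_1$ of Lemma \ref{finite}, and the residue fields of the points of $E_i\setminus E_i^o$ embed in $F_1$. That lemma gives the first property.

Suppose that, at some stage, the closure of $x\in\Sigma$ passes through a point that lies on only one component $E$. Then the multiplicity of $E$ divides the ramification index of $x$, so it is prime to $p$. Blowing up such a point creates a component of the same multiplicity. Hence a component whose multiplicity is divisible by $p$ is created by blowing up a node of the special fiber, and $\overline\Sigma$ never meets it outside its two nodes. Its open part is therefore a torus.
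\end{proof}

Now let $F$ be algebraically closed. For each $i$, choose a closed point $b_i\in U$ whose closure is regular and meets $E_i^o$ transversally. Its degree is $N_i$. If $N_i=1$, any rational point that specializes to $E_i^o$ is such a point.

\begin{prop}[A'Campo formula]\label{acampo}
Let $\cF$ be a totally tame lisse sheaf on $U$. In the Grothendieck group of representations of $G(K_F^t/K_F)$, we have
$$[H_c(U\times K_F^t,\cF)]=\sum_i\ct(E_i^o)\,[H^0(b_i\times K_F^t,\cF)],$$
and each class on the right is independent of the choice of $b_i$.
\end{prop}
\begin{proof}
The invariants and coinvariants of local monodromy at a point of $\Sigma$ have the same class, so we may replace $H_c$ by $H$. This cohomology is computed by the complex $\Psi$ of tame nearby cycles on $\cC_s$ of the derived direct image of $\cF$ on $\PP^1$.

Let $z\in\cC_s$ be a closed point that lies on $r$ branches of $\cC_s\cup\overline\Sigma$. By Abhyankar's lemma, the local tame fundamental group is $\Gamma_z=\widehat\Z'(1)^r$, where $\widehat\Z'=\prod_{q\ne p}\Z_q$. It maps to $G(K_F^t/K_F)$ by $(a_j)\mapsto\sum N_ja_j$, with $N_j=0$ for a horizontal branch. Let $\Gamma'_z$ be the kernel, and let $V$ be the representation of $\Gamma_z$ given by $\cF$. By purity, as in \cite[I.3.3]{SGA7}, the stalk $\Psi_z$ is induced from $R\Gamma(\Gamma_z',V)$.

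If $r=2$, then $\Gamma'_z\cong\widehat\Z'$. The groups $H^0$ and $H^1$ are then the kernel and cokernel of an equivariant endomorphism of $V$, so $[\Psi_z]=0$. If $r=1$, then $\Gamma_z'=0$. The tame inertia group of a transversal point $b$ through $z$ maps isomorphically onto $\Gamma_z$, so $\Psi_z\cong H^0(b\times K_F^t,\cF)$.

By Abhyankar's lemma, $\Psi|_{E_i^o}$ is a lisse sheaf that is tamely ramified along $E_i\setminus E_i^o$ (see \cite[1.7]{De}). We conclude by applying the Grothendieck--Ogg--Shafarevich formula to the generalized eigenspaces of $\varphi$ on this sheaf.
\end{proof}

\begin{prop}\label{critical}
Let $f:Y\to\PP^1_K$ be a morphism of $K$-varieties such that the sheaves $R^qf_!\Q_\ell$ are lisse on $U$. Assume that each closed fiber is cohomologically tame over its residue field. Then $Y$ is cohomologically tame if and only if all the sheaves $R^qf_!\Q_\ell$ are lisse at every wild point of $\PP^1_K$.
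\end{prop}
\begin{proof}
Put $\cF=R^qf_!\Q_\ell$. Its restriction to $U$ is totally tame, by Theorem \ref{HT}. Write $H^j(\cF)$ for the cohomology on $\PP^1_{K^s}$. Up to a twist, $H^2(\cF)$ is a quotient of the stalk at a point of $U(K)$, so $P$ acts trivially on it. All differentials in the Leray spectral sequence land in such groups. Hence $Y$ is cohomologically tame if and only if $P$ acts trivially on $H^0(\cF)$ and $H^1(\cF)$ for all $q$.

Let $\cF_0\subset\cF$ be the subsheaf of sections with finite support, and put $\cG=\cF/\cF_0$. The stalks of $\cF_0$ are tame, so $P$ acts trivially on $H^0(\cF_0)$ if and only if the support of $\cF_0$ contains no wild point. The group $H^0(\cG)$ embeds in a stalk at a point of $U(K)$, and $H^1(\cG)=H^1(\cF)$.

Let $r$ be the generic rank of $\cG$, and $r_x$ its rank at $x$. Then $r_x\le r$, with equality if and only if $\cG$ is lisse at $x$. Over $K^s$, the Euler characteristic of $\cG$ is $2r-\sum_x(r-r_x)\deg x$. Apply Proposition \ref{acampo} to $\cG|_U$ and to $\Q_\ell$. This shows that the Euler characteristic of $\cG|_U$ over $K^t$ is $r$ times that of $U\times K^t$. So the Euler characteristic of $\cG$ over $K^t$ is $2r-\sum_x(r-r_x)\deg'x$. Subtracting, we find
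$$\dim H^1(\cG)-\dim H^1(\cG)^P=\sum_x(r-r_x)(\deg x-\deg'x).$$
All terms are non-negative, and the result follows.
\end{proof}

\section{The trace formula for fibrations}\label{sec-fib}
We consider morphisms $f:Y\to\PP^1_{K_F}$ of two types.
\begin{enumerate}
\item[(I)] $K$ has characteristic zero, and $Y$ is any $K_F$-variety.
\item[(II)] $p\ne2$, and $Y$ is smooth and projective of pure dimension $m\geq 1$. The critical points of $f$ are non-degenerate, and there is at most one in each geometric fiber.
\end{enumerate}
We fix $\Sigma$ as in Section \ref{sec-line} such that the sheaves $R^qf_!\Q_\ell$ are lisse on $U$. In type (II), we require that $\Sigma$ contain the critical values.

\begin{definition}[Admissible fibrations]
We call $f$ \emph{admissible} if the following conditions hold for all $F'$.
\begin{enumerate}
\item[(a)] The sheaves $R^qf_!\Q_\ell$ are totally tame on $U$.
\item[(b)] We have $S(Y_b)=\tau(Y_b)$ in $\cE(F')$ for all $b\in\PP^1(K_{F'})$. In type (II), critical values $b$ are excluded.
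\item[(c)] In type (II), $S=\tau$ holds for all smooth quadrics of dimension $<m$ over $K_{F'}$.
\end{enumerate}
\end{definition}

In type (II), suppose that $0$ is a critical value. By the Morse lemma, $f$ is given by a non-degenerate quadratic form $Q(z_1,\ldots,z_m)$ on the henselization of $Y$ at the critical point.

\begin{lemma}\label{node}
In this situation, assume that $F$ is algebraically closed and that {\rm(a)} holds. Then $Y_0$ is cohomologically tame. For all sufficiently small $b\in K_F^*$, we have
$$\tau(Y_b)-\tau(Y_0)=\tau(\{Q=b\})-1.$$
\end{lemma}
\begin{proof}
Let $\lambda$ be the coordinate on $\PP^1$, and let $\Gamma$ be the absolute Galois group of $K_F((\lambda))$. The morphisms $f$ and $Q:\A^m\to\A^1$ have the same $\Gamma$-module $\Phi$ of vanishing cycles at $\lambda=0$. In both cases, a long exact sequence relates $\Phi$ to the compactly supported cohomology of the special and the generic fiber. For $Q$, this is seen by compactifying the fibers to projective quadrics.

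Let $z$ be the specialization of $0$ on a model. The natural map $\Gamma\to\Gamma_z$ is surjective. Its kernel is a pro-$p$-group that maps onto the wild inertia group of $K_F$. This kernel acts trivially on the cohomology of both fibers of $Q$, because $p\ne2$. So it acts trivially on $\Phi$. By (a), it then acts trivially on the cohomology of $Y_0$.

We obtain an identity of virtual representations of $\Gamma_z$, which says that the difference between the generic and the special fiber is the same for $f$ and for $Q$. Pull it back along the section $G(K_F^t/K_F)\to\Gamma_z$ defined by $b$, and take the trace of $\varphi$. Since $\{Q=0\}$ is a cone, its trace is $1$.
\end{proof}

\begin{prop}\label{formula}
Let $f$ be admissible, and let $\cC$ be a model of $(\PP^1,\Sigma)$. If $N_i=1$, then $\tau(Y_b)$ takes the same value $t_i$ at all unramified points $b$ that specialize to $E_i^o$. We have
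\begin{equation}\label{eqS}
S(Y)=\sum_{N_i=1}t_i[E_i^o]+\sum_x\tau(Y_x)[\Spec F_x]\quad\text{in }\cE(F),
\end{equation}
where $x$ runs through the points of $\Sigma$ whose residue field is an unramified extension $K_{F_x}$. If $F$ is algebraically closed, then
\begin{equation}\label{eqT}
\tau(Y)=\sum_{N_i'=1}\ct(E_i^o)\,\tau(Y_{b_i})+\sum_{x\in\Sigma,\ \deg'x=1}\tau(Y_x).
\end{equation}
Here each fiber is viewed as a variety over its own residue field.
\end{prop}
\begin{proof}
The constancy of $t_i$ follows from Proposition \ref{acampo} and Galois conjugation. Formula \eqref{eqT} also follows from that proposition, because $\varphi$ has trace zero on a representation induced from a proper open subgroup.

In type (I), resolution of singularities lets us write $[Y]=\sum n_j[Y_j]$ in the Grothendieck ring of varieties over $\PP^1$, where each $Y_j$ is smooth and proper over $K_F$. In type (II), we use the single term $[Y]$. Let $g_j:Y_j\to\PP^1$ be the structure maps, and let $\Delta$ be their finite set of critical values. For a cylinder $C$ in $\PP^1$, put $\mu(C)=\sum n_jS(g_j^{-1}C)$. Then $S(Y)=\mu(\PP^1)$.

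\emph{Step 1: for each unramified point $x$, we have $\mu(D(x,a))=\tau(Y_x)$ for $a\gg0$.} In type (I), this follows from Proposition \ref{tubes} and (b). In type (II), it follows from Lemma \ref{product}$(b)$ and (b), unless $x$ is a critical value.

Suppose that $x=0$ is a critical value. After rescaling $Q$, the critical point has a neighbourhood $B$ that is isomorphic to the closed unit polydisc and on which $f=Q$. Let $Y'$ be the cylinder complementary to $B$. Take $a\gg0$ and $b=\pi^{2a}$. By Lemma \ref{product}$(b)$,
$$S(Y'\cap f^{-1}D(0,a))=S(Y'\cap Y_b).$$
The cylinder $\{z\in B: |Q(z)|\le|\pi|^a\}$ has Serre invariant $1$. Indeed, outside a small polydisc, we can partition it according to the value of $\max|z_i|$ and the first index where the maximum is attained. By homogeneity, each piece has a circle as a factor.

Next, $B\cap Y_b$ is isomorphic to the part of $\{Q=1\}$ where $\max|z_i|\le|\pi|^{-a}$. This is the complement of a small tube around the hyperplane section at infinity in a smooth projective quadric. Proposition \ref{tubes} and (c) give $S(B\cap Y_b)=\tau(\{Q=b\})$. Therefore, by (b) and Lemma \ref{node},
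$$\mu(D(0,a))=\tau(Y_b)-\tau(\{Q=b\})+1=\tau(Y_0).$$

\emph{Step 2: if $C\subset U$ is a cylinder on which $\tau(Y_b)$ is a constant $t$, then $\mu(C)=t\,S(C)$.} Take a sufficiently blown up model of $(\PP^1,\Sigma\cup\Delta)$. It decomposes $C$ into small discs around the unramified points of $\Delta$ in $C$, and the cylinder of a quasi-compact open set $V$ that avoids $\Delta$. For the discs, use Step 1 and restriction of scalars. For $V$, apply Proposition \ref{fubini} to the maps $g_j^{-1}(V)\to\PP^{1,an}$ and to the inclusion of $V$, the latter with coefficient $-t$.

\emph{Step 3.} An unramified point of $\PP^1$ specializes either to some $E_i^o$ with $N_i=1$, or to the reduction of one of the points $x$ in \eqref{eqS}. By Step 2, the points of the first kind contribute $t_i[E_i^o]$. Those of the second kind form a disc over $K_{F_x}$ with center $x$. This disc is the union of an arbitrarily small disc and finitely many circles. Each circle is the cylinder of a stratum $E^o$ on a blow-up of $\cC$, so $\tau(Y_b)$ is constant on it. By Step 2 the circles contribute zero, and Step 1 gives \eqref{eqS}.
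\end{proof}

\begin{cor}\label{step}
If $f$ is admissible and $\Sigma$ is totally tame, then $S(Y)=\tau(Y)$ in $\cE(F)$.
\end{cor}
\begin{proof}
Use the model of Lemma \ref{model}. By that lemma and Lemma \ref{finite}, the right hand side of \eqref{eqS} is the integer given by \eqref{eqT} over $F^a$.
\end{proof}

\begin{cor}[Error term]\label{error}
Let $F=k$. Assume that $f$ is admissible over every $K(d)$, and that its closed fibers are cohomologically tame. Let $c$ be the Euler characteristic of the generic fiber. For all sufficiently divisible $d$ prime to $p$, we have
$$e(Y\times_KK(d))=\sum_x\big(\ct(Y_x)-c\big),$$
where $x$ runs through the wild points of $\Sigma\times_KK(d)$.
\end{cor}
\begin{proof}
Fix a model $\cC$. Let $d$ be divisible by all $N_i'$ and all $\deg'x$, $x\in\Sigma$. Take it so divisible that $\varphi^d$ acts unipotently on the cohomology over $K^t$ of the $K$-varieties $Y_{b_i}$ and $Y_x$.

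The normalized base change of $\cC$ to $K(d)$ is log regular. Its singularities lie over the nodes of $\cC_s$, and they are resolved by chains of rational curves $E$ with $\ct(E^o)=0$ \cite{Ka}. On the resulting model, every other component contains the specialization of a transversal point above some $b_i$. The trace at such a point equals $c$. Subtracting \eqref{eqS} from \eqref{eqT}, we get
$$e(Y\times_KK(d))=c\sum_{p\mid N_E}\ct(E^o)+\sum_x\ct(Y_x).$$
The same computation for the identity of $\PP^1$ gives $0=\sum_{p\mid N_E}\ct(E^o)+\sum_x1$.
\end{proof}

\section{The trace formula}\label{sec-trace}
\subsection{Tamely sliced varieties}
In this subsection, $K$ has characteristic zero.

\begin{definition}[Slices]
Let $X$ be a $K$-variety with a quasi-finite morphism $(f_1,\ldots,f_N):X\to\A^N_K$. For $0\le i\le N$, a \emph{slice of level $i$} is a fiber of $(f_1,\ldots,f_i)$ over a closed point of $\A^i_K$, viewed over the residue field of that point. The slice of level $0$ is $X$. We call $X$ \emph{tamely sliced} if, for some such morphism, all slices are cohomologically tame.
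\end{definition}

\begin{prop}\label{slices}
Assume that all slices of level $>i$ are cohomologically tame. Let $a\in\A^i(K_F)$, and let $X_a$ be the fiber over $a$. If $i<N$, then $f_{i+1}:X_a\to\PP^1$ is admissible. If the slices of level $i$ are also cohomologically tame, then $S(X_a)=\tau(X_a)$ in $\cE(F)$.
\end{prop}
\begin{proof}
We use descending induction on $i$. Let $A$ be a small dense open subset of the closure of the image of $a$ in $\A^i_K$. If $i=N$, we may assume that the reduced inverse image of $A$ is finite \'etale over $A$. Then Theorem \ref{HT} and Lemma \ref{finite} give the result.

Let $i<N$, and put $\cF^q=R^q(f_1,\ldots,f_{i+1})_!\Q_\ell$, restricted to $A\times\A^1$. After shrinking $A$, we may assume that $A$ is smooth and that there is a closed subscheme $\Sigma_A\subset A\times\A^1$, finite \'etale over $A$, with the following properties. The $\cF^q$ are lisse on $\Sigma_A$ and on its complement. Each fiber of $\Sigma_A\to A$ is exactly the set where some $\cF^q$ fails to be lisse on the corresponding line. The last property can be arranged because the direct image of a lisse sheaf across a smooth relative divisor commutes with base change in characteristic zero.

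Put $\Sigma=(\Sigma_A)_a\cup\{\infty\}$. The stalks of $\cF^q$ at closed points are the cohomology groups of slices of level $i+1$. So Theorem \ref{HT} gives condition (a), and the induction hypothesis gives (b).

If the slices of level $i$ are cohomologically tame, then Proposition \ref{critical} shows that $\Sigma_A\to A$ is tame at every closed point. By Theorem \ref{HT}, $\Sigma$ is totally tame. Now apply Corollary \ref{step}.
\end{proof}

\begin{theorem}[Trace formula]\label{main}
Assume that $K$ has characteristic zero. Let $X$ be a $K$-variety whose class lies in the subring of $K_0(Var_K)$ generated by $K_0^t(Var_K)$ and the classes of tamely sliced varieties. Then, for every $d$ prime to $p$,
$$\ct(S(X\times_KK(d)))=Trace(\varphi^d\,|\,H_c(X\times_KK^t,\Q_\ell)).$$
\end{theorem}
\begin{proof}
A tamely sliced variety remains so over $K(d)$. For such a variety, the formula is the case $i=0$, $F=k$ of Proposition \ref{slices}. On $K_0^t(Var_K)$, it is \cite[6.4]{Ni}. All these classes have tame \'etale realization \cite[6.2]{Ni}, and both sides are ring morphisms on the ring of classes with that property.
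\end{proof}

\subsection{Linear sections}
Now $K$ has arbitrary characteristic. Let $X\subset\PP^n_K$ be a closed subscheme of pure dimension. A \emph{linear section} of $X$ is an intersection $(X\times_KL)\cap\Lambda$ of the expected dimension, where $\Lambda$ is a linear subspace of codimension at most $\dim X$, defined over an extension $L$ of $K$. We view it as an $L$-scheme. Unless stated otherwise, $L/K$ is finite. In particular, $X\times_KL$ is a linear section.

\begin{lemma}\label{pencil}
Let $p\ne2$, and let $Z\subset\PP^n$ be smooth, projective and of pure positive dimension over an extension of $K$. Assume that the cohomology sheaves of the family of smooth hyperplane sections of $Z$ are totally tame. Then a general pencil of hyperplanes is a Lefschetz pencil on $Z$.
\end{lemma}
\begin{proof}
We may work over an algebraically closed field. By \cite[XVII]{SGA7}, it suffices to prove the following: if a component $W$ of the projectivized conormal bundle of $Z$ dominates a hypersurface $H$ in the dual space, then $W\to H$ is birational.

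The Radon transform preserves projectivized characteristic cycles up to sign \cite[\S7]{Sa2}. So $W$ occurs in the characteristic cycle of the cohomology of the family of all hyperplane sections. This family is tamely ramified at the generic point of $H$. Near that point, its characteristic cycle is therefore a combination of the zero section and the conormal bundle of $H$ \cite[\S7]{Sa2}. Hence $W$ is the projectivized conormal variety of $H$, which is birational to $H$.
\end{proof}

A Lefschetz pencil on $Z$ defines a fibration $f:Y\to\PP^1$ of type (II), where $Y$ is the blow-up of $Z$ along its intersection $Z'$ with the axis. By \cite[5.3]{Ni} and the blow-up formula in cohomology,
\begin{equation}\label{axis}
S(Y)=S(Z)+S(Z'),\qquad\tau(Y)=\tau(Z)+\tau(Z').
\end{equation}
If $Z'$ is cohomologically tame, then $Y$ is cohomologically tame if and only if $Z$ is.

\begin{prop}\label{smooth}
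Let $p\ne2$, and let $X$ be smooth. Assume that its smooth linear sections of dimension $<m$ are cohomologically tame. Let $Z$ be a smooth linear section of dimension $m$ over $K_F$. If $m>0$, then $Z$ has a Lefschetz pencil, and the associated fibration is admissible. If the smooth linear sections of dimension $m$ are also cohomologically tame, then $S(Z)=\tau(Z)$ in $\cE(F)$.
\end{prop}
\begin{proof}
We use induction on $m$, for all $X$ at once. The smooth sections of a given dimension are parametrized by an open subset of a Grassmannian. By Theorem \ref{HT}, their cohomology sheaves are totally tame whenever the sections over closed points are cohomologically tame. For $m=0$, Lemma \ref{finite} now gives the result.

Let $m>0$. The same remark gives a Lefschetz pencil over $K_F$, by Lemma \ref{pencil}, and it gives condition (a). Condition (b) is the induction hypothesis. Every smooth quadric over $K_{F'}$ is a linear section of a split quadric over $K$, and smooth quadrics are cohomologically tame because $p\neq2$. So (c) also follows by induction.

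For the last claim, let $A$ be the $K$-variety that parametrizes smooth sections of dimension $m$ together with two linear forms that define a Lefschetz pencil. The critical points form a finite \'etale cover of $A$. At a closed point of $A$, all closed fibers of the pencil are cohomologically tame, by hypothesis and Lemma \ref{node}. At a critical value the Euler characteristic of the fiber jumps, so some $R^qf_*\Q_\ell$ is not lisse there. By Proposition \ref{critical}, the cover is tame at all closed points of $A$. So it is totally tame. Corollary \ref{step}, \eqref{axis} and the induction hypothesis for $Z'$ complete the proof.
\end{proof}

\begin{theorem}\label{iff}
Let $X\subset\PP^n_K$ be a closed subscheme of pure dimension. Assume that we are in one of the following cases.
\begin{enumerate}
\item[(I)] $K$ has characteristic zero, $X$ is a local complete intersection, and ``section'' means linear section.
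\item[(II)] $p\ne2$, $X$ is smooth, and ``section'' means smooth linear section.
\end{enumerate}
Then the trace formula holds for every section of $X$ if and only if every section of $X$ is cohomologically tame.

More precisely, assume that all sections of dimension $<\dim X$ are cohomologically tame. Then $X$ is cohomologically tame if and only if the trace formula holds for $X\times_KK(d)$ for all $d$ prime to $p$.
\end{theorem}
\begin{proof}
The first assertion follows from the second by induction on the dimension. Put $m=\dim X$. In case (I), choose general linear forms $x_0,\ldots,x_m$ over $K$. They define a finite morphism $X\to\PP^m$.

Suppose that $X$ is cohomologically tame. In case (II), apply Proposition \ref{smooth} over $K(d)$. In case (I), decompose $\PP^m$ into its standard affine cells. Each slice of the inverse image of a cell is a section of $X$, or the complement of a section in a section. By the excision sequence it is cohomologically tame, so Theorem \ref{main} applies.

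Conversely, suppose that $e(X\times_KK(d))=0$ for all $d$. If $m=0$, then for sufficiently divisible $d$ this error term is the number of wild points of $X\times_KK(d)$, and we are done. Let $m>0$. In case (II), let $f:Y\to\PP^1$ be the fibration of a Lefschetz pencil. In case (I), put $Y=X\cap\{x_0\ne0\}$ and $f=x_1/x_0$. By Propositions \ref{slices} and \ref{smooth} and Lemma \ref{node}, the hypotheses of Corollary \ref{error} hold. By the implication already proved, the trace formula holds for the sections of lower dimension. So $X$ and $Y$ have the same error term over $K(d)$.

In both cases, the vanishing cycles of the pencil at $x\in\A^1$ are supported on finitely many points outside the axis. In case (I), this follows from transversality to a Whitney stratification. Since $X$ is a local complete intersection, $\Q_\ell[m]$ is perverse. So the vanishing cycles are concentrated in degree $m-1$. If $\nu_x\ge0$ is their dimension, then $\ct(Y_x)-c=(-1)^m\nu_x$, and Corollary \ref{error} gives
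$$0=e(X\times_KK(d))=(-1)^m\sum_{x\text{ wild}}\nu_x$$
for sufficiently divisible $d$. Thus there are no vanishing cycles over wild points, and the sheaves $R^qf_!\Q_\ell$ are lisse there. By Proposition \ref{critical}, $Y$ is cohomologically tame. Hence so is $X$.
\end{proof}

In case (I), the local complete intersection hypothesis was used only for the converse implication. The following immediate consequence of \cite[7.7]{Ni} shows that the condition on the lower-dimensional sections cannot be omitted.

\begin{example}\label{blowup}
By \emph{loc.~cit.}, there is a cohomologically tame smooth projective curve $C$ with $e(C)\ne0$. Embed it in $\PP^3_K$, and let $X$ be the blow-up along $C$. Then $X$ is cohomologically tame and has rational points, but $e(X)=e(C)$.
\end{example}

\section{Explicit bounds on the residue characteristic}\label{sec-hyper}
\subsection{Betti numbers}
Choose $\ell$ to be a primitive root modulo $p$. For $r<p-1$, the order of $GL_r(\mathbb F_\ell)$ is prime to $p$. So $P$ acts trivially on every $\Q_\ell$-representation of dimension $<p-1$. We are free to make this classical choice, because the trace formula does not depend on $\ell$. By Theorem \ref{iff}, neither does the tameness of all sections.

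\begin{cor}\label{betti}
Let $X\subset\PP^n_K$ be smooth, projective and of pure positive dimension. Assume that all Betti numbers of its smooth linear sections of dimension $<\dim X$ are smaller than $p-1$. Then $X$ is cohomologically tame if and only if the trace formula holds for all $X\times_KK(d)$. If the Betti numbers of $X$ are also smaller than $p-1$, then the trace formula holds for $X$.
\end{cor}
\begin{proof}
The hypothesis forces $p\ne2$, and Theorem \ref{iff} applies.
\end{proof}

\subsection{Hypersurfaces}
A hypersurface of degree $\delta$ is the zero scheme of a non-zero form of degree $\delta$. If it is smooth and lies in $\PP^n$, its primitive middle Betti number is
$$\beta(n,\delta)=\frac{(\delta-1)^{n+1}+(-1)^{n+1}(\delta-1)}{\delta}.$$
We have $\beta(0,\delta)=0$, $\beta(1,\delta)=\delta-1$, and
$$\beta(n,\delta)=(\delta-2)\beta(n-1,\delta)+(\delta-1)\beta(n-2,\delta).$$
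So $\beta$ is non-decreasing in $\delta$, and for $\delta\ge3$ it is non-decreasing in $n$.

\begin{theorem}\label{hyper}
Let $\delta\ge3$ and $p>\beta(n,\delta)+1$.
\begin{enumerate}
\item The trace formula holds for every smooth hypersurface of degree $\delta$ in $\PP^n_K$.
\item If $K$ has characteristic zero, it holds for every hypersurface of degree at most $\delta$ in $\PP^n_K$. More generally, it holds for every subvariety of $\PP^n_K$ that is a Boolean combination of hypersurfaces whose degrees add up to at most $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The Galois group acts trivially on the non-primitive cohomology of a smooth section, and the primitive part has dimension $<p-1$. So Theorem \ref{iff} applies.

(2) Let $Z\subset\PP^j$, with $1\le j\le n$, be a hypersurface of degree at most $\delta$ over a finite extension of $K$. Let $W$ be its complement. We claim that $b_i(W)\le\beta(i,\delta)$ for $1\le i\le j$. We may work over $\mathbb C$ and assume that $Z$ is reduced. By the Lefschetz theorem for complements \cite{HLe}, intersecting with a general $\PP^i$ reduces the claim to the case $i=j$. For $j=1$ it is clear. For $j>1$, Poincar\'e duality and excision give $b_j(W)=b_{j-1}(Z)-b_{j-1}(\PP^j)$. By \cite[Cor.~1.5]{MPT}, the middle Betti number of a reduced projective hypersurface is at most that of a smooth one of the same degree. This proves the claim.

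Since $W$ is smooth and affine, all its cohomology groups with compact supports have dimension $<p-1$. So $W$ is cohomologically tame, and hence so is $Z$. This applies to all linear sections of the given hypersurface, and Theorem \ref{iff} gives the trace formula.

Finally, by inclusion-exclusion, the class of a Boolean combination as in the statement is a $\Z$-linear combination of $[\PP^n]$ and of classes of unions of the given hypersurfaces.
\end{proof}

The same argument shows that, for smooth hypersurfaces with $n\ge2$, Nicaise's question has a positive answer as soon as $p>\beta(n-1,\delta)+1$. For instance, the trace formula holds for all smooth quartic surfaces if $p\ge23$, and for the cohomologically tame ones if $p\ge11$.

\subsection{Optimality}
Call a prime $p$ \emph{exceptional} for $(n,\delta)$ if the trace formula fails for some hypersurface of degree $\delta$ in $\PP^n_K$, for some $K$ of characteristic zero and residue characteristic $p$. Let $p(n,\delta)$ be the largest exceptional prime.

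\begin{lemma}\label{monomials}
Let $M_0,\ldots,M_n$ be monomials of degree $\delta$ in $x_0,\ldots,x_n$. Assume that their ratios generate a sublattice of index $p$ in the character lattice of the torus $T\subset\PP^n$. Then $p$ is exceptional for $(n,\delta)$.
\end{lemma}
\begin{proof}
Take $K$ of characteristic zero, containing the $p$-th roots of unity. The ratios $M_i/M_0$ define an isogeny $T\to\mathbb G_m^n$ with kernel $\mu_p$. The hypersurface $Z_0=\{\sum M_i=0\}\subset T$ is the inverse image of $H=\{1+y_1+\cdots+y_n=0\}$, and $\ct(H)=\pm1$. Since $\ct(Z_0)=p\,\ct(H)\neq\ct(H)$, the group $\mu_p$ acts non-trivially on the cohomology of $Z_0$.

The twist $Z_1$ of $Z_0$ by a non-trivial $\mu_p$-torsor has an equation $\sum c_iM_i=0$, because $H^1(K,T)=0$. The torsor is wildly ramified, so $Z_0$ and $Z_1$ cannot both be cohomologically tame. By excision, one of the two projective hypersurfaces given by these equations has a coordinate linear section that is not cohomologically tame. By Theorem \ref{iff}, the trace formula fails for a hypersurface $Z$ of degree $\delta$ in some $\PP^j$, $j\le n$, over a finite extension of $K$. The cone over $Z$ in $\PP^n$ has class $[\PP^{n-j-1}]+\LL^{n-j}[Z]$, so it has the same error term.
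\end{proof}

\begin{theorem}\label{sharp}
Let $\delta\ge3$. We have $p(n,\delta)\le\beta(n,\delta)+1$, with equality if $n$ is even and $\beta(n,\delta)+1$ is prime. For every fixed $n\geq1$,
$$p(n,\delta)\sim\beta(n,\delta)\sim\delta^n\qquad\text{as }\delta\to\infty.$$
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{hyper}. For even $n$, take the monomials $M_i=x_i^{\delta-1}x_{i+1}$, $i\in\Z/(n+1)$, of the Klein hypersurface (whose automorphisms of large prime order are studied in \cite{GL}). The index in Lemma \ref{monomials} is $((\delta-1)^{n+1}+1)/\delta=\beta(n,\delta)+1$.

For the asymptotic statement, fix a small $\varepsilon>0$ and put $a=\delta-n$. We claim that, for large $a$, there is a prime $p$ with
$$(1-(n+1)\varepsilon)a^n\le p\le(1-n\varepsilon)a^n$$
such that the fractional parts of $p/a,\ldots,p/a^{n-1}$ are all smaller than $\varepsilon$.

Fix a non-zero $h\in\Z^{n-1}$, and put $\theta=\sum h_ja^{-j}$. For large $a$, we have $0<|\theta|\ll a^{-1}$, so the denominator $q$ of $\theta$ satisfies $a\ll q\le a^{n-1}$. Let $\Lambda$ be the von Mangoldt function. For $x\le a^n$, Vinogradov's estimate \cite[Ch.~25]{Da} gives
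$$\sum_{r\le x}\Lambda(r)\exp(2\pi ir\theta)\ll(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2})\log^4x=o(a^n).$$
The claim follows from the prime number theorem and Weyl's criterion.

Write $p=\sum_{j=1}^ny_ja^{j-1}$ in base $a$. Then $y_j<\varepsilon a$ for $j<n$, and $y_n\le(1-n\varepsilon)a$. So $\sum y_j\le a$. In affine coordinates, consider the Laurent monomials
$$1,\quad x_1^a/x_2,\ \ldots,\ x_{n-1}^a/x_n,\quad x_1^{y_1}\cdots x_n^{y_n}.$$
They generate a lattice of index $p$. After multiplication by $x_2\cdots x_n$, they are monomials of degree at most $\delta$, which we homogenize to degree $\delta$. By Lemma \ref{monomials}, $p(n,\delta)\ge(1-(n+1)\varepsilon)(\delta-n)^n$.
\end{proof}

For example, the largest exceptional prime is $7$ for plane quartics, $11$ for cubic threefolds and $43$ for cubic fivefolds. We do not know the exact value of $p(n,\delta)$ in general.

\end{document}
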